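\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fix}{\Gamma^{\mathrm{fix}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\textbf{Abstract loop equations and topological recursion:\\ a short proof, with application to repulsive particles}}

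\vspace{18pt}
\textbf{Abstract}
\end{center}

\noindent\textsf{We give a short, self-contained proof of the theorem of Borot, Eynard and Orantin that the abstract loop equations have a unique normalized solution, computed by the topological recursion. The delicate point is the symmetry of the forms produced by the recursion, and we reduce it to one identity between rational functions. We then prove their main application, the topological recursion for repulsive particles of any number of species. Completing a square gives the analytic continuation and both loop equations at once. An integration by parts gives the normalization, and shows that their strict convexity assumption is not needed.}

\section{Introduction}

The topological recursion \cite{EO} starts from a $1$-form $\omega_1^0$ and a bidifferential $\omega_2^0$ on a Riemann surface with a local involution, and builds forms $\omega_n^g$ in $n$ variables by taking residues. It was found in the large $N$ expansion of the hermitian matrix model \cite{Eyn}, and at first had to be derived anew for each model. Borot, Eynard and Orantin \cite{BEO} isolated the common mechanism. Their central theorem and its converse (Propositions~2.7 and~2.8 there) say that a hierarchy of \emph{abstract loop equations} has exactly one normalized solution, which is given by the topological recursion. Their main application is to particles with a squared Vandermonde repulsion and an arbitrary analytic pair interaction (Propositions~3.14 and~3.20, Corollaries~3.16 and~3.21).

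There are three things to prove, of unequal difficulty. The first, that a normalized solution obeys the recursion, already has a short proof \cite[\S 2.4]{BS}. The second is that the solution exists, which requires showing that an asymmetric formula produces symmetric forms. Both \cite{BEO} and \cite{BS} quote this from Eynard and Orantin. The known direct proofs apply the recursion twice, exchange the two residues, and account for the poles crossed in the exchange \cite{EO,Osu}. Other proofs translate the equations into differential operators and use the existence theorem for Airy structures \cite{KS,ABCO,Bou}, or use the graph sums of $x$--$y$ duality \cite{ABDKS}. The third is the application. In \cite{BEO} it takes an induction on discontinuities for the linear equations, a second computation for the quadratic ones, and a uniqueness theorem from potential theory, which needs a strictly convex interaction. The extension to multi-trace models \cite{Bor} has the same plan.

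In this article we prove all three statements from elementary complex analysis, without using any result of the works above.
\begin{itemize}
\item[$\bullet$] The two loop equations together are \emph{equivalent} to the regularity of one $1$-form (Lemma~\ref{key}), and the recursion follows in a few lines. Reading the recursion as a prescription of principal parts is well known, see \cite[\S 2.1]{ABDKS}, and we claim no new idea for this step. Stated as an equivalence, the lemma also serves in the other two.
\item[$\bullet$] Symmetry follows from the rational identity \eqref{ope}. No residues are exchanged, no topology is treated separately, and there are no graphs or operator algebras. The idea of using the equation in two variables goes back to \cite{EO}. The identity is a form of the operator product expansion of the stress tensor of a twisted boson, whose relation to the recursion is explained in \cite{KO}. It takes the place of the Virasoro commutators of \cite{KS,ABCO}.
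\item[$\bullet$] For repulsive particles, we complete the square in the Schwinger--Dyson equations, as in the conformal field theory approach to matrix models \cite{Kos}. One induction then gives the analytic continuation and both loop equations (Proposition~\ref{loops}). Potential theory is replaced by the three-line computation \eqref{recip}, which uses only the symmetry of the interaction (Theorem~\ref{particles}). It is an analog of Riemann's bilinear relation, and a related bilinear form was used for the $O(n)$ model in \cite{BE}. The result is stronger than in \cite{BEO}, since convexity is not assumed.
\end{itemize}
Section~\ref{S2} treats the abstract theorem and Section~\ref{S3} the application. Section~\ref{S4} contains concluding comments, and a point about periods is settled in Appendix~\ref{appA}. References to \cite{BEO} follow the numbering of its arXiv version.

\section{Abstract loop equations}
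\label{S2}

\subsection{Initial data}

Let $\Sigma$ be a Riemann surface, not necessarily compact or connected, and $\Gamma\subseteq\Sigma$ a compact set. Let $\iota$ be a holomorphic involution of a neighborhood $V$ of $\Gamma$, which preserves $\Gamma$. We assume that its fixed points, called \emph{ramification points}, form a finite subset $\fix$ of $\Gamma$. Let $U\subseteq\Sigma\setminus\Gamma$ be an open set meeting every component of $\Sigma$. In \cite{BEO}, $U$ is a ``domain'' and $\Sigma$ is its continuation $U_\Gamma$.

A form is \emph{regular} if it is holomorphic near $\Gamma$. The even and odd parts of $f$ are $f^{\pm}=\frac12(f\pm\iota^*f)$, and $\Delta f=2f^-$. Unless stated otherwise, these operations act on the first variable. At each $\alpha\in\fix$ we fix a coordinate $\xi$ with $\xi\circ\iota=-\xi$. An odd $1$-form involves only the terms $\xi^{2k}\dd\xi$, so it has no residue at $\alpha$. A regular even $1$-form vanishes at $\alpha$.

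\begin{definition}
\label{data}
\emph{Initial data} consist of:
\begin{itemize}
\item[$(i)$] a meromorphic $1$-form $\omega_1^0$ on $V$, such that $(\omega_1^0)^+$ is regular, and every zero of $\Delta\omega_1^0$ on $\Gamma$ is a double zero at a ramification point;
\item[$(ii)$] a symmetric meromorphic bidifferential $\omega_2^0$ on $\Sigma^2$, whose only pole in $V\times\Sigma$ is on the diagonal, where it equals $\dd\zeta\,\dd\zeta'/(\zeta-\zeta')^2$ plus a holomorphic term in any local coordinate $\zeta$.
\end{itemize}
\end{definition}

\subsection{Loop equations and topological recursion}

We call $2g-2+n$ the \emph{level} of $(n,g)$, and say that $(n,g)$ is \emph{stable} if its level is positive. Suppose that we are given initial data and, for each stable $(n,g)$ with $n\geq1$, a symmetric meromorphic form $\omega_n^g$ on $\Sigma^n$. For a set $z_I$ of $n-1$ spectator variables, put
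\begin{equation}
\label{Qdef}
\cQ_n^g(z;z_I)=\omega_{n+1}^{g-1}(z,\iota z,z_I)+\sum_{J\subseteq I,\ 0\leq h\leq g}\omega_{1+|J|}^{h}(z,z_J)\,\omega_{n-|J|}^{g-h}(\iota z,z_{I\setminus J}),
\end{equation}
with $\omega^{-1}_{n+1}=0$. Let $\cE_n^g$ be the same expression without the two terms containing $\omega_1^0$. It involves only forms of lower level, and it is $\iota$-invariant because these are symmetric.

\begin{definition}
\label{loopdef}
The family satisfies the \emph{linear} and \emph{quadratic loop equations} if, for stable $(n,g)$ and generic $z_I\in U^{n-1}$, the $1$-forms $(\omega_n^g)^+$ and $\cQ_n^g/\Delta\omega_1^0$, respectively, are regular in $z$. It is \emph{normalized} if, for the same $(n,g)$ and $z_I$,
\begin{equation}
\label{norm}
\omega_n^g(z_0,z_I)=\sum_{p\in\Gamma}\Res_{z\to p}G(z,z_0)\,\omega_n^g(z,z_I)\qquad(z_0\in U),
\end{equation}
where $G(\cdot,z_0)$ is a primitive of $\omega_2^0(\cdot,z_0)$ near each pole $p$.
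\end{definition}

\begin{theorem}[{\cite[Propositions 2.7 and 2.8]{BEO}}]
\label{main}
Fix initial data.
\begin{itemize}
\item[$(i)$] In a normalized solution of the loop equations, each stable $\omega_n^g$ is holomorphic on $(\Sigma\setminus\fix)^n$, and
\begin{equation}
\label{TR}
\omega_n^g(z_0,z_I)=\sum_{\alpha\in\fix}\Res_{z\to\alpha}\frac{\frac12\int_{\iota z}^{z}\omega_2^0(\cdot,z_0)}{\omega_1^0(z)-\omega_1^0(\iota z)}\;\cE_n^g(z;z_I).
\end{equation}
\item[$(ii)$] Conversely, the forms defined by \eqref{TR} are symmetric, and they are a normalized solution of the loop equations.
\end{itemize}
\end{theorem}

\begin{remark}
Normalization is called solvability in \cite{BEO}. There are two other differences of convention.

First, the quadratic equation of \cite{BEO} asks that $\cQ_n^g$ be regular, with double zeros at the ramification points. This implies ours, and the two agree in the standard case, where $\Delta\omega_1^0$ is regular and vanishes at every ramification point. Outside that case, $(ii)$ needs our version: for $\omega_1^0=\dd\xi$ on $\mathbb{C}$, the recursion gives $\omega_3^0=0$, and $\cQ_3^0$ does not vanish at $\xi=0$.

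Second, the Cauchy kernel and the recursion kernel of \cite{BEO} carry a minus sign, which corresponds to a leading coefficient $-1$ for $\omega_2^0$ on the diagonal. The substitution $\omega_n^g\mapsto(-1)^{g+n-1}\omega_n^g$ preserves the loop equations and exchanges the two conventions.
\end{remark}

\begin{lemma}
\label{key}
Fix a stable $(n,g)$ and $z_I$, and assume that the forms of lower level are symmetric. The two loop equations for $\omega_n^g(\cdot,z_I)$ hold if and only if $\omega_n^g-\cE_n^g/\Delta\omega_1^0$ is regular.
\end{lemma}

\noindent\textbf{Proof.} By definition, $\cQ_n^g=\cE_n^g+2(\omega_1^0)^+(\omega_n^g)^+-\Delta\omega_1^0\,(\omega_n^g)^-$. Since $\cE_n^g/\Delta\omega_1^0$ is odd, the even and odd parts of $\omega_n^g-\cE_n^g/\Delta\omega_1^0$ are
\[
(\omega_n^g)^+\qquad\text{and}\qquad\frac{2(\omega_1^0)^+(\omega_n^g)^+}{\Delta\omega_1^0}-\frac{\cQ_n^g}{\Delta\omega_1^0}.
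\]
If $(\omega_n^g)^+$ is regular, so is the first fraction, because its numerator has double zeros on $\fix$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}$(i)$.} By induction on the level, $\cE_n^g/\Delta\omega_1^0$ has no pole on $\Gamma\setminus\fix$. By Lemma~\ref{key}, we may substitute it for $\omega_n^g$ in the right-hand side of \eqref{norm}. As it is odd, only the odd part $\frac12\int_{\iota z}^z\omega_2^0(\cdot,z_0)$ of $G$ contributes to the residues. This gives \eqref{TR} at generic points of $U^n$, hence everywhere by analytic continuation. The right-hand side of \eqref{TR} is holomorphic on $(\Sigma\setminus\fix)^n$. \hfill$\Box$

\subsection{Generating series}

To avoid writing sums over genera and subsets, we attach to the spectators commuting variables $\varepsilon_i$ with $\varepsilon_i^2=0$, and set $\varepsilon_J=\prod_{i\in J}\varepsilon_i$ and
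\begin{equation}
\label{series}
\boldsymbol{\omega}_m(z_1,\ldots,z_m)=\sum_{g\geq0}\sum_{J\subseteq I}\hbar^g\varepsilon_J\,\omega_{m+|J|}^g(z_1,\ldots,z_m,z_J).
\end{equation}
Then $\cQ_n^g$ is the coefficient of $\hbar^g\varepsilon_I$ in $\hbar\,\boldsymbol{\omega}_2(z,\iota z)+\boldsymbol{\omega}_1(z)\boldsymbol{\omega}_1(\iota z)$. To \emph{add a spectator} is to enlarge $I$ by one element and take the coefficient of the new $\varepsilon$. This operation obeys the Leibniz rule and sends $\boldsymbol{\omega}_m$ to $\boldsymbol{\omega}_{m+1}$.

\subsection{Proof of Theorem~\ref{main}$(ii)$}

Define forms $b_{\alpha,k}$ by the expansion at $z=\alpha$:
\begin{equation}
\label{basis}
(\omega_2^0)^-(z,z_0)=\sum_{k\geq0}b_{\alpha,k}(z_0)\,\xi^{2k}\dd\xi.
\end{equation}
By Definition~\ref{data}$(ii)$, $b_{\alpha,k}$ is holomorphic on $\Sigma\setminus\{\alpha\}$ and has principal part $(2k+1)\xi^{-2k-2}\dd\xi$ at $\alpha$. Let $\cB$ be the span of these forms. We show by induction on the level that $\omega_n^g$ is normalized, satisfies the loop equations, lies in $\cB^{\otimes n}$, and is symmetric. Only $\omega_n^g$ and forms of lower level occur in the coefficients of series that we use.

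\subsubsection*{The loop equations}

The form $\cE_n^g/\Delta\omega_1^0$ is odd, so its principal part at $\alpha$ is a finite sum $\sum_k a_{\alpha,k}(z_I)(2k+1)\xi^{-2k-2}\dd\xi$. Formula \eqref{TR} reads
\[
\omega_n^g(z_0,z_I)=\sum_{\alpha,k}a_{\alpha,k}(z_I)\,b_{\alpha,k}(z_0).
\]
Hence $\omega_n^g-\cE_n^g/\Delta\omega_1^0$ is regular. This gives \eqref{norm} and, by Lemma~\ref{key}, the loop equations. The same argument with $\fix$ in place of $\Gamma$ shows that they hold near $\fix$ for all spectators in $\Sigma\setminus\fix$.

\subsubsection*{Odd parts}

We now work on small discs around the ramification points, away from the spectators, with the coordinate $t=\xi^2$. Write the part of $\boldsymbol{\omega}_m$ which is odd in all its $m$ variables as
\[
\big(F_m(t_1,\ldots,t_m)+\delta_{m,2}\,c(t_1,t_2)\big)\dd\xi_1\cdots\dd\xi_m,\qquad c(t,t')=\frac{t+t'}{(t-t')^2},
\]
where $c=0$ for points in different discs. Since $c\,\dd\xi\,\dd\xi'$ is the odd part of $\dd\xi\,\dd\xi'/(\xi-\xi')^2$, the $F_m$ have no poles on the diagonals. Write also $(\omega_1^0)^-=\eta(t)\dd\xi$. Thus $\eta$ is the term of $F_1$ without $\hbar$ or $\varepsilon$, and $t/\eta(t)$ is holomorphic at $0$.

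Split each term of \eqref{Qdef} into even and odd parts. The mixed contributions cancel, and the even ones are $O(t)\dd\xi^2$. The singular part of $\omega_2^0(z,\iota z)$ is $-\dd\xi^2/4t$. So, up to $O(t)$, the function $-\cQ_n^g/\dd\xi^2$ is the coefficient of $\hbar^g\varepsilon_I$ in
\begin{equation}
\label{qdef}
q(t)=\hbar F_2(t,t)+F_1(t)^2+\frac{\hbar}{4t}.
\end{equation}
The quadratic loop equations obtained so far therefore say that
\begin{equation}
\label{qreg}
\text{the coefficient of $\hbar^h\varepsilon_J$ in $q(t)/\eta(t)$ is holomorphic at $t=0$, for $(h,J)\neq(0,\emptyset)$.}
\end{equation}
The unstable case $h=0$, $|J|=1$ is included, by \eqref{basis}.

In the coefficient of $\hbar^g\varepsilon_I$ in $q/\eta$, the form $\omega_n^g$ contributes $2(\omega_n^g)^-/\dd\xi$. The other terms depend on each spectator through a stable form of lower level or through \eqref{basis}. By \eqref{qreg}, each $a_{\alpha,k}$ thus lies in $\cB^{\otimes(n-1)}$, and $\omega_n^g\in\cB^{\otimes n}$.

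\subsubsection*{Symmetry}

Formula \eqref{TR} is symmetric in the spectators, so it is enough to exchange the first two variables of $\omega_n^g(z,z',z_I)$. From now on $n\geq2$ and $|I|=n-2$. Add one or two spectators to $q$, take odd parts in them, and place them at $t'$. We get respectively
\begin{align*}
q_1&=\hbar F_3(t,t,t')+2F_1(t)\,(F_2+c),\\
q_2&=\hbar F_4(t,t,t',t')+2F_1(t)F_3(t,t',t')+2(F_2+c)^2,
\end{align*}
where $F_2$ and $c$ are evaluated at $(t,t')$. With $M(t,t')=\hbar F_2(t,t')+F_1(t)F_1(t')$, the combination $T=\hbar q_2+2F_1(t')q_1$ is
\begin{equation}
\label{Tdef}
\begin{split}
T={}&\hbar^2F_4(t,t,t',t')+2\hbar F_1(t)F_3(t,t',t')+2\hbar F_1(t')F_3(t,t,t')\\
&+2\hbar F_2^2+4F_1(t)F_1(t')F_2+\big(4cM+2\hbar c^2\big).
\end{split}
\end{equation}
This expression treats $t$ and $t'$ alike, and only the last bracket has a pole at $t=t'$. We remove that pole by subtracting
\[
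D=4\,\frac{t'q(t)+t\,q(t')}{(t-t')^2}+\frac{8\hbar\,tt'}{(t-t')^4},
\]
where again $D=0$ for points in different discs. Indeed, since $q(t)=M(t,t)+\hbar/4t$, we have on a single disc
\begin{equation}
\label{ope}
4cM+2\hbar c^2-D=4\,\frac{(t+t')M(t,t')-t'M(t,t)-tM(t',t')}{(t-t')^2}-\frac{\hbar}{tt'}.
\end{equation}
Take the coefficient of $\hbar^g\varepsilon_I$. In \eqref{ope} it involves only forms of lower level. The numerator is then symmetric and vanishes at $t=t'$, so it is divisible by $(t-t')^2$. In \eqref{Tdef} the form $\omega_n^g$ occurs exactly once, as $4\eta(t)\eta(t')f(t,t')$, where $f\,\dd\xi\,\dd\xi'$ is its odd part in $z$ and $z'$. All other terms have lower level. Hence
\begin{equation}
\label{Psi}
[\hbar^g\varepsilon_I]\ \frac{T-D}{4\eta(t)\eta(t')}=f(t,t')+\Psi(t,t'),
\end{equation}
where $\Psi$ is symmetric in the two points and has poles only on $tt'=0$.

For fixed $t'\neq0$, the left-hand side of \eqref{Psi} is holomorphic at $t=0$. For $T$, this is \eqref{qreg} applied to $q_1$ and $q_2$. For $D$, it follows from \eqref{qreg}, since $(g,I)\neq(0,\emptyset)$ by stability, and from the holomorphy of $t/\eta(t)$. So the Laurent series of $f+\Psi$ has no negative power of $t$. In particular, the terms of $f$ with negative powers of both $t$ and $t'$ are those of $-\Psi$, and they are symmetric. Up to the factor $(2k+1)(2k'+1)$, the coefficient of $t^{-k-1}t'^{-k'-1}$ in $f$ at $(\alpha,\alpha')$ is the coefficient of $b_{\alpha,k}(z)b_{\alpha',k'}(z')$ in $\omega_n^g\in\cB^{\otimes n}$. Therefore $\omega_n^g$ is symmetric. \hfill$\Box$

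\begin{remark}
As an illustration, take $\omega_1^0=\xi^2\dd\xi$ and $\omega_2^0=\dd\xi\,\dd\xi'/(\xi-\xi')^2$. Then $\omega_3^0=-\prod_{i=1}^3\dd\xi_i/t_i$ and $\omega_1^1=-\dd\xi/8t^2$. For $(n,g)=(2,1)$, formulas \eqref{Tdef} and \eqref{ope} give $-\Psi=(5t^2+3tt'+5t'^2)/8t^3t'^3$, which is the familiar $\omega_2^1$ of the Airy curve.
\end{remark}

\section{Repulsive particle systems}
\label{S3}

\subsection{The model}

To treat $s\geq1$ species at once, let $X$ be the disjoint union of $s$ copies of $\mathbb{C}$. We agree that $1/(x-x')=0$ when $x$ and $x'$ lie in different copies. There are $N$ particles $\lambda_a\in X$, and those of species $k$ are integrated along a contour in the $k$-th copy, with weight
\begin{equation}
\label{model}
\prod_{\substack{a<b\\ \text{same species}}}(\lambda_a-\lambda_b)^2\ \exp\Big(\frac12\sum_{a,b}L(\lambda_a,\lambda_b)-N\sum_a\cV(\lambda_a)\Big)\prod_a\dd\lambda_a.
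\end{equation}
The interaction $L$ is symmetric. In the notation of \cite{BEO}, it is $\rho_{k,l}\ln R_{k,l}$ between species $k$ and $l$. The correlator $W_n(x_1,\ldots,x_n)$ is the joint cumulant of $w(x_1),\ldots,w(x_n)$, where $w(x)=\sum_a1/(x-\lambda_a)$.

As in \cite{BEO}, the integral may be convergent or formal, and an expansion $W_n=\sum_gN^{2-2g-n}W_n^g$ is assumed. Its coefficients are holomorphic outside a finite disjoint union $\Gamma\subset X$ of segments $\gamma_j$. We write $\oint_\Gamma$ for an integral along small positive loops around these segments, leaving the other variables outside, and define
\[
\cL f(x)=\oint_\Gamma\frac{\dd\zeta}{2\ii\pi}\,L(x,\zeta)f(\zeta),\qquad\cO f=(\cL f)',\qquad A=1+\tfrac12\cO.
\]
A subscript on $\cO$ or $A$ indicates the variable on which it acts.

\subsection{Schwinger--Dyson equations}

Form the series $\bW_m$ from the $W_n^g$ as in \eqref{series}, with $\hbar=N^{-2}$. Multiplying \eqref{model} by $\exp\big(N\sum_{i\in I}\varepsilon_iw(x_i)\big)$ replaces $-\cV'$ by
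\[
v(x)=-\cV'(x)+\sum_{i\in I}\frac{\varepsilon_i}{(x-x_i)^2}.
\]
For the new weight, $w$ has mean $N\bW_1$ and covariance $\bW_2$. Integration by parts along the vector field $\sum_a(x-\lambda_a)^{-1}\partial_{\lambda_a}$ gives
\[
\Big\langle w(x)^2+\sum_a\frac{\sum_b\partial_1L(\lambda_a,\lambda_b)+Nv(\lambda_a)}{x-\lambda_a}\Big\rangle=0.
\]
We write the sums as contour integrals against $w$, insert the expansion, and divide by $N^2$:
\begin{equation}
\label{SD}
\hbar\bW_2(x,x)+\bW_1(x)^2+\oint_\Gamma\frac{\dd\zeta}{2\ii\pi}\,\frac{\hbar\,\cO_2\bW_2(\zeta,\zeta)+\bW_1(\zeta)\big(\cO\bW_1(\zeta)+v(\zeta)\big)}{x-\zeta}=0.
\end{equation}
Like \cite[\S\S 3.4--3.7]{BEO}, we work in the situation where there are no boundary terms and the expansion can be inserted term by term. The integral plays no further role, and we only retain the following.

\begin{hypothesis}
\label{H1}
The potential $\cV$ is holomorphic near $\Gamma$, and $L$ is symmetric and holomorphic near $\Gamma^2$. The $W_n^g$ are symmetric, holomorphic on $(X\setminus\Gamma)^n$, vanish at infinity in each variable, and satisfy \eqref{SD}.
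\end{hypothesis}

Write $f\equiv0$ if $f(x)$, holomorphic on the complement of $\Gamma$ in a neighborhood of $\Gamma$, extends holomorphically across $\Gamma$. For instance $\cO f\equiv0$ for every $f$. By Cauchy's formula, $\oint_\Gamma\frac{\dd\zeta}{2\ii\pi}\frac{f(\zeta)}{x-\zeta}\equiv f(x)$. We can thus complete the square in \eqref{SD}:
\begin{equation}
\label{square}
\hbar\,A_1A_2\bW_2(x,x)+\bY(x)^2\equiv0,\qquad\bY=A\bW_1+\tfrac12v.
\end{equation}
The coefficients of $\bY$ are $Y_n^g=A_1W_n^g$ for stable $(n,g)$, together with
\[
y=Y_1^0=AW_1^0-\tfrac12\cV',\qquad Y_2^0(x,x')=A_1W_2^0(x,x')+\frac{1}{2(x-x')^2}.
\]
At lowest order, \eqref{square} says that $y^2$ extends to a function $P$ holomorphic near $\Gamma$.

\begin{hypothesis}
\label{H2}
The zeros of $P$ on $\Gamma$ are the endpoints of the $\gamma_j$, and they are simple.
\end{hypothesis}

This is the off-criticality assumption of \cite{BEO}. There, $W_1^0$ is discontinuous across $\Gamma$, so that $y$ changes sign and $P$ has odd order at the endpoints. The form $y\,\dd x$ is then only allowed double zeros at the ramification points, which gives Hypothesis~\ref{H2}.

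\subsection{The spectral curve and the results}

Let $\Omega$ be a disjoint union of thin, smoothly bounded discs $\Omega_j\supset\gamma_j$. We take them such that $\cV$ and $L$ are holomorphic near $\overline\Omega$ and $\overline\Omega{}^2$, and $P$ has no further zero in $\Omega$. The double cover $V=\{(x,y):x\in\Omega,\ y^2=P(x)\}$ is a union of annuli, with involution $\iota(x,y)=(x,-y)$. The form $\dd x/y$ is holomorphic and nowhere zero on $V$, and $y$ is a coordinate at each ramification point. We obtain $\Sigma$ by gluing $V$ to $U=X\setminus\Gamma$ along the sheet $y=y(x)$. The preimage of $\Gamma$ in $V$ is the compact set of Section~\ref{S2}. On $U^n$ we put
\[
\omega_n^g=\Big(W_n^g(x_1,\ldots,x_n)+\frac{\delta_{n,2}\delta_{g,0}}{(x_1-x_2)^2}\Big)\dd x_1\cdots\dd x_n.
\]

\begin{proposition}
\label{loops}
Assume Hypotheses~\ref{H1} and~\ref{H2}. The $\omega_n^g$ continue meromorphically to $\Sigma^n$, the forms $\omega_1^0$ and $\omega_2^0$ are initial data, and the linear and quadratic loop equations hold. Moreover,
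\begin{equation}
\label{oddpart}
(\omega_n^g)^-=Y_n^g\,\dd x_1\cdots\dd x_n.
\end{equation}
\end{proposition}

Subtracting \eqref{oddpart} from $\omega_n^g$ gives the explicit linear equation of \cite{BEO}:
\[
2(\omega_n^g)^++\cO_1W_n^g\,\dd x_1\cdots\dd x_n=\delta_{g,0}\Big(\delta_{n,1}\,\dd\cV(x_1)+\delta_{n,2}\frac{\dd x_1\dd x_2}{(x_1-x_2)^2}\Big).
\]
Since $\Delta\omega_1^0=2y\,\dd x$ is regular, with double zeros at all ramification points, the quadratic equation also holds in the sense of \cite{BEO}.

\begin{theorem}
\label{particles}
Assume in addition that the stable $\omega_n^g$ have vanishing periods around each $\gamma_j$. Then they are normalized, hence given by the topological recursion \eqref{TR}.
\end{theorem}

The sum in \eqref{TR} runs over the ramification points of all species. In \cite[Corollary~3.21]{BEO} it is printed over those of the species of $z_0$ only, but the general theorem from which that corollary is deduced gives the full sum.

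\subsection{Proof of Proposition~\ref{loops}}

We use two elementary facts. First, if $y^{2k+1}f\equiv0$, then $f\,\dd x$ continues across the cuts as an odd form. Its poles on the cuts are at the ramification points, and have order at most $2k$. Second, a holomorphic extension across $\Gamma$ is given by a Cauchy integral on a fixed contour. So the relation $\equiv$ is preserved by contour integration in other variables, and a function which extends across $\Gamma$ in several variables separately extends in all of them jointly.

We continue $W_n^g$ by writing
\begin{equation}
\label{split}
1=A_i-\tfrac12\cO_i
\end{equation}
in each variable $x_i$ which lies in $\Omega$. The second term is holomorphic in $x_i\in\Omega$, and so gives a regular even form. The task is to show that the first is odd. For $(n,g)=(1,0)$, the assertions follow from $W_1^0=y+\frac12(\cV'-\cO W_1^0)$.

\subsubsection*{The form $\omega_2^0$}

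The coefficient of a single $\varepsilon$ in \eqref{square} gives $y(x)Y_2^0(x,x')\equiv0$. This continues $\omega_2^0$ in its first variable and proves \eqref{oddpart}. When $x'\notin\Omega$, there is no pole in $V$. For $x,x'\in\Omega\setminus\Gamma$, write $y'=y(x')$ and set
\begin{align*}
H(x,x')&=\oint_{\partial\Omega}\frac{\dd\zeta}{2\ii\pi}\,\partial_{x'}L(x',\zeta)\,Y_2^0(x,\zeta)=A_1\cO_2W_2^0+\tfrac12\partial_x\partial_{x'}L,\\
Z(x,x')&=Y_2^0+\tfrac12H=A_1A_2W_2^0+\frac{1}{2(x-x')^2}+\tfrac14\partial_x\partial_{x'}L.
\end{align*}
The first expressions show that $yH$ and $yZ$ extend across $\Gamma$ in $x$. The last one shows that $Z$ is symmetric. By \eqref{split},
\begin{equation}
\label{B}
\frac{\omega_2^0}{\dd x\,\dd x'}=Z+\frac{1}{2(x-x')^2}-\frac{H(x,x')+H(x',x)}{2}+\big(\text{holomorphic on }\Omega^2\big).
\end{equation}
As $yH$ is holomorphic on $\Omega^2$, the terms in $H$ give holomorphic forms on $V^2$. On $\Omega_j\times\Omega_l$ with $j\neq l$, the function $yy'Z$ is holomorphic, so $\omega_2^0$ has no pole there. On $\Omega_j^2$, the function $yy'(x-x')^2Z-\frac14(y^2+y'^2)$ is holomorphic, symmetric, and zero on the diagonal. It is thus divisible by $(x-x')^2$, and $\omega_2^0$ differs by a holomorphic form from
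\[
\frac{(y+y')^2}{4yy'}\,\frac{\dd x\,\dd x'}{(x-x')^2}=\frac{1}{(y-y')^2}\Big(\frac{P(x)-P(x')}{x-x'}\Big)^2\,\frac{\dd x}{2y}\,\frac{\dd x'}{2y'}.
\]
The two sides show that a pole requires both $x=x'$ and $y=y'$. It is a double pole with leading coefficient $1$, and symmetry excludes a simple pole term. This is Definition~\ref{data}$(ii)$.

Finally, replace $y'$ by $-y'$ in \eqref{B} and let $(x',y')\to(x,y)$. The terms in $H$ cancel, and
\begin{equation}
\label{Bdiag}
\omega_2^0(z,\iota z)/\dd x^2\equiv-A_1A_2W_2^0(x,x).
\end{equation}

\subsubsection*{The stable forms}

Suppose that the stable forms of lower level have been continued, that their poles are at ramification points and of bounded order, and that \eqref{split} is their splitting into odd and even parts. In $\cE_n^g/\dd x^2$, the mixed contributions cancel and the even ones are $\equiv0$. The odd ones are the opposites of the terms of lower level in the coefficient of $\hbar^g\varepsilon_I$ in \eqref{square}. For $(n,g)=(1,1)$, this last statement is \eqref{Bdiag}. So \eqref{square} reads
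\begin{equation}
\label{step}
2y\,Y_n^g\equiv\cE_n^g/\dd x^2.
\end{equation}
The right-hand side is $\iota$-invariant. It is therefore a meromorphic function of $x$ near $\Gamma$, with poles only at the endpoints, of order bounded independently of $x_I$. Hence $y^{2k+1}A_1W_n^g\equiv0$ for some $k$. By symmetry the same holds in each variable, so \eqref{split} continues $\omega_n^g$ to $\Sigma^n$ with the properties assumed at lower level. In particular \eqref{oddpart} holds.

The even part of $\omega_n^g$ is regular. Multiplying \eqref{step} by $\dd x/2y$ shows that $(\omega_n^g)^--\cE_n^g/\Delta\omega_1^0$ is regular too. Lemma~\ref{key} now gives both loop equations. \hfill$\Box$

\subsection{Proof of Theorem~\ref{particles}}

The periods of $W_2^0$ around the $\gamma_j$ also vanish. This is automatic when the number of particles near each cut is fixed, and Lemma~\ref{periods} deduces it in general from the assumption on stable periods. Fix $x_0\in U$. Then $W_2^0(\cdot,x_0)$ has a primitive $u$ on $U$ which vanishes at infinity, and
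\[
\varphi(x)=u(x)+\tfrac12\cL u'(x)+\frac{1}{2(x_0-x)}
\]
is a primitive of $Y_2^0(x,x_0)$. Let $f=W_n^g(\cdot,x_I)$ with $(n,g)$ stable. Dropping the terms which are holomorphic near $\Gamma$, we find
\begin{equation}
\label{recip}
\oint_\Gamma\frac{\dd x}{2\ii\pi}\,\varphi\,Af=\oint_\Gamma\frac{\dd x}{2\ii\pi}\Big(uf+\frac{u\,(\cL f)'+f\,\cL u'}{2}+\frac{f}{2(x_0-x)}\Big)=\frac{f(x_0)}{2}.
\end{equation}
Indeed, $uf=O(x^{-2})$ at infinity, so its integral is zero. After an integration by parts, the middle term gives half of $\oint(f\,\cL u'-u'\cL f)$, which vanishes because $L$ is symmetric.

It remains to read the left-hand side as a sum of residues. By \eqref{oddpart}, $\dd\varphi\,\dd x_0=(\omega_2^0)^-(\cdot,z_0)$. This form is holomorphic on a thin annulus in $V$ around each cut, and it has no period there, since $\varphi$ is single-valued on one side. So $\varphi$ continues to these annuli, and $\varphi^+$ is constant on each. As $Af$ has vanishing periods, we may replace $\varphi$ by $\varphi^-$ in \eqref{recip}. The product $\varphi^-Af$ is $\iota$-invariant, hence meromorphic in $x$ near $\Gamma$, with poles only at the endpoints. A residue on the double cover is twice the residue in $x$, so
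\[
f(x_0)=\sum_{\alpha\in\fix}\Res_{z\to\alpha}\varphi^-\,Af\,\dd x.
\]
Near $\alpha$ we have $\varphi^-\dd x_0=G^-$ and $Af\,\dd x\,\dd x_I=(\omega_n^g)^-$. Neither the regular form $G\,(\omega_n^g)^+$ nor the odd form $G^+(\omega_n^g)^-$ has a residue. This proves \eqref{norm}, and Theorem~\ref{main}$(i)$ applies. \hfill$\Box$

\section{Conclusion}
\label{S4}

Both parts of the article rest on the same equation: the square of the odd part of the correlators is holomorphic, as in \eqref{qreg} and \eqref{square}. Used in one variable, it determines the principal parts. Used in two variables, it shows that they are symmetric.

For repulsive particles, convexity served in \cite{BEO} to exclude nonzero holomorphic solutions of the homogeneous linear equation with vanishing periods. The computation \eqref{recip} applies to any such solution, and shows that it is zero. So this uniqueness is already a consequence of the existence of $W_2^0$ with vanishing periods. Proving that a convergent integral has a large $N$ expansion is a separate analytic problem, studied in \cite{BGK}. Here, as in Section~3 of \cite{BEO}, the expansion is an assumption.

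\appendix

\section{Periods of $\omega_2^0$}
\label{appA}

\begin{lemma}
\label{periods}
Under the assumptions of Theorem~\ref{particles}, $\pi_j(x)=\oint_{\gamma_j}W_2^0(x,\zeta)\dd\zeta$ vanishes for every $j$.
\end{lemma}

\noindent\textbf{Proof.} Let $\bY_0$ be the term of $\bY$ without $\hbar$. By \eqref{square}, $\bY_0^2\equiv0$. Add a spectator $\zeta$ and integrate it on a fixed loop around $\gamma_j$. The stable terms and $(x-\zeta)^{-2}$ integrate to zero, so $\bY_0\,A\pi_j\equiv0$. In other words, $Y_n^0\,A\pi_j\equiv0$ for all $n\geq1$. The case $n=1$ shows that $yA\pi_j$ is holomorphic on $\Omega$.

On the other hand, $\bY_0^2=y^2+\sum_{J\neq\emptyset}\varepsilon_JP_J$ with $P_J$ holomorphic near $\Gamma$. Expanding the square root near a ramification point $\alpha$ gives, for $|I|=m$,
\[
Y_{m+1}^0(x,x_I)=m!\binom{1/2}{m}\,y^{1-2m}\prod_{i\in I}P_{\{i\}}(x)+O(y^{3-2m}).
\]
The value of $P_{\{i\}}=2yY_2^0(\cdot,x_i)$ at $\alpha$ is a nonzero multiple of $b_{\alpha,0}(z_i)/\dd x_i$, so it is nonzero for suitable $x_i$. Then $Y_{m+1}^0$ has a pole of order exactly $2m-1$ at $\alpha$. Since $m$ is arbitrary, $yA\pi_j$ vanishes to infinite order at every endpoint, and $A\pi_j=0$ near $\Gamma$. Thus $\pi_j=-\frac12\cO\pi_j$ extends to an entire function on each copy of $\mathbb{C}$. It vanishes at infinity, so it is zero. \hfill$\Box$

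\end{document}
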